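# Minimax Regret for Markov Decision Processes with Aggregate Bandit Feedback and Unknown Transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

In an episodic Markov decision process (MDP) with *aggregate bandit feedback*, an adversary picks the losses, and the learner sees only its trajectory and the total loss along it. With horizon $H$, $S$ states per step, $A$ actions and $K$ episodes, the optimal regret for known transitions is $\tilde\Theta(H^2\sqrt{SAK})$. For unknown transitions the optimal rate has remained open, and the best upper bound is $\tilde O(H^{11/4}\sqrt{SAK})$.

We show that the minimax regret is $\tilde\Theta(\min\{HK,H^2\sqrt{SAK}\})$ for every $K$. The upper bound holds with high probability and extends to losses that are linear in arbitrary features of the trajectory. It rests on 1) a local-norm analysis of dilated-entropy mirror descent with sampled transitions, 2) a loss estimate built from an empirical autocorrelation matrix, and 3) a way to earn back the stability term of mirror descent between updates. That algorithm takes exponential time. We also give a polynomial-time algorithm with regret $\tilde O(H^2\sqrt{SAK}+\mathrm{poly}(H,S,A))$, even against adaptive adversaries.

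## 1 Introduction

Many sequential tasks are scored once, at the end. Aggregate bandit feedback models this: the learner is told the sum of its losses in an episode and none of the summands. Efroni, Merlis, and Mannor (2021) introduced the model for stochastic losses, and Cohen et al. (2021) for adversarial ones.

Lancewicki and Mansour (2025) identified $H^2\sqrt{SAK}$ as the optimal rate for known transitions, and left the case of unknown transitions as an open problem. The difficulty is that bandit estimates divide by the probability of visiting a state. That probability is unknown, and it moves whenever the policy does.

In this paper we settle the problem up to logarithmic factors. The table lists the bounds for adversarial losses and unknown transitions that we know of, with logarithms omitted.

| Reference | Regret | Polynomial time |
|---|---|---|
| Cohen et al. (2021) | $H^5S^6A^{5/2}\sqrt K$ | yes |
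| Lancewicki and Mansour (2025) | $H^3S\sqrt{AK}+H^4S^3A$ | yes |
| Levy et al. (2026) | $H^{11/4}\sqrt{SAK}$ | yes |
| **Theorem 2** | $H^2\sqrt{SAK}$ | no |
| **Theorem 3** | $H^2\sqrt{SAK}+H^8S^5A^4$ | yes |

### 1.1 Overview of Our Approach

We start from the method of Farina, Schmucker, and Sandholm (2021) for bandit optimization on decision trees. They run mirror descent with the dilated entropy regularizer. Their loss estimate comes from a generalized inverse of an autocorrelation matrix, and it only has to be correct along the directions in which strategies differ. Its size is measured in the regularizer's local norm.

An MDP unfolds into a decision tree of histories. That tree is exponentially large, so we need a regret bound that does not depend on its size. Our learner works in blocks of $m$ episodes, each with a fixed *anchor* policy.

1. Rejection sampling turns a block into independent draws from the anchor. Least squares then estimates the block's average loss without using any visit probabilities.
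2. At the end of the block, the anchor takes one mirror step of constant size, computed with sampled transitions. The sampling errors contribute only $\tilde O(HSA/m)$ to the squared local norm.
3. So large a step has a stability cost proportional to the squared local norm of the true average loss. This cost alone could make the regret linear. However, the same norm measures how much a small perturbation of the anchor can gain, and we learn such a perturbation during the block.

The polynomial-time algorithm uses the freedom in the loss estimate differently. It adds a shift under which the errors from wrong visit probabilities nearly telescope.

### 1.2 Relationships to Related Research

The closest results are those of Lancewicki and Mansour (2025) and of Levy et al. (2026), who use self-normalized policy optimization. Liu, Wei, and Zhou (2026) treat aggregate feedback in linear MDPs. When every loss on the trajectory is observed, Li and Tsuchiya (2026) and Zhang (2026) obtain the optimal rate for unknown transitions. That feedback is richer and its rate is smaller. Like Li and Tsuchiya's algorithm, our second algorithm needs only a fixed relative accuracy in the transition estimates.

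Several tools are borrowed. The dilated entropy is due to Hoda et al. (2010), and autocorrelation-based estimates appear in Dani, Hayes, and Kakade (2008). Rejection sampling toward a frozen policy was used by Schneider and Zimmert (2023) for contextual bandits. Independence of transition samples across steps is exploited by Tiapkin, Chzhen, and Stoltz (2025). Our shrinkage is related to Forster and Warmuth (2002) and to implicit exploration (Neu 2015). Within blocks we run Prod (Cesa-Bianchi, Mansour, and Stoltz 2007) relative to a baseline, as do Even-Dar et al. (2008).

Section 7 uses the $U$-function of Lancewicki and Mansour (2025) and the dilated bonuses of Luo, Wei, and Lee (2021). Taking the last observed loss as a baseline goes back at least to Wei and Luo (2018), who used it for path-length bounds.

## 2 Review of MDPs with Aggregate Feedback

The states form $H$ disjoint layers of at most $S$ states each, and the first layer is $\{s_1\}$. There are $A\ge2$ actions, so the number of pairs $x=(s,a)$ is at most $N:=HSA$. An unknown kernel $P(\cdot|x)$ leads from each layer to the next.

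**Policies.** A *decision point* is a history $o_h=(s_1,a_1,\dots,s_h)$, and a *trajectory* is $\tau=(o_H,a_H)$. A policy gives a distribution $\pi(\cdot|o)$ at each decision point. It is *Markov* if this depends only on the last state. Its *sequence form* is $\pi(\tau)=\prod_h\pi(a_h|o_h)$.

We write $\pi[g]$ for the expectation of $g(\tau)$ under $\pi$ and $P$, and $\|g\|_\pi^2:=\pi[g^2]$. The probability of visiting a pair or state is $\mu^\pi(x)$ or $\mu^\pi(s)$. The symbol $\mathbb E$ is reserved for the randomness of the learning process.

**Regret.** In episode $k$ the adversary fixes losses $\ell_k(x)\in[0,1]$. The learner plays a policy $\rho_k$, and observes its trajectory $\tau_k$ and the sum of the losses on it. An *oblivious* adversary fixes all losses in advance. An *adaptive* one may use the preceding episodes. We rescale the loss as

$$L_k(\tau):=\frac13+\frac1{3H}\sum_{x\in\tau}\ell_k(x)\in\Big[\frac13,\frac23\Big].$$

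The regret in the original units is $R_K=3H\cdot\mathrm{Reg}$, where

$$\mathrm{Reg}:=\max_{\pi^*}\sum_{k=1}^K\big(\rho_k[L_k]-\pi^*[L_k]\big).$$

In Sections 3–6 the adversary is oblivious. The upper bound there uses only that each $L_k$ takes values in $[1/3,2/3]$ and is linear in a known feature vector $\phi(\tau)\in\mathbb R^d$. For aggregate feedback, $\phi(\tau)$ is the incidence vector of the visited pairs and $d\le N$. Constants are linear in this $\phi$, since its entries sum to $H$.

**Concentration.** Fix $\delta\in(0,1)$ and let $\iota:=\lceil2\log(3NK/\delta)\rceil$. For an adapted sequence with $|X_t|\le1$, with probability at least $1-e^{-\iota}$,

$$\sum_tX_t\le\sum_t\big(\mathbb E_tX_t+\mathbb E_tX_t^2\big)+\iota, \tag{1}$$

where $\mathbb E_t$ conditions on the past. This follows from $e^z\le1+z+z^2$ for $|z|\le1$ and Markov's inequality. For $X_t\in[0,1]$, applying (1) to $X_t$ and to $-X_t/2$ gives, each with the same probability,

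$$\sum_tX_t\le2\sum_t\mathbb E_tX_t+\iota,\qquad \sum_t\mathbb E_tX_t\le2\sum_tX_t+4\iota. \tag{2}$$

## 3 Dilated Entropy and Local Norms

Fix a policy $\pi$ with full support. An *action martingale* is a function $Y(\tau)=\sum_hy(o_h,a_h)$ such that $\sum_a\pi(a|o)y(o,a)=0$ at every $o$. Its increments are orthogonal under $\pi$.

Action martingales describe the directions in which $\pi$ can move. If all partial sums $Y_h$ exceed $-1$, then $\pi\cdot(1+Y)$ is the sequence form of the policy

$$\pi(a_h|o_h)\,\frac{1+Y_h}{1+Y_{h-1}}.$$

Playing this policy requires no knowledge of $P$.

For a function $g$ on trajectories, let $V^g(o)$ and $Q^g(o,a)$ be its expectations when play continues under $\pi$ from $o$ and from $(o,a)$. Define

$$Y^g:=\sum_h\big(Q^g(o_h,a_h)-V^g(o_h)\big),\qquad \|g\|_{*,\pi}:=\|Y^g\|_\pi.$$

Conditioning on $(o_h,a_h)$ in each term shows that every action martingale $Y$ satisfies

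$$\pi[gY]=\pi[Y^gY]. \tag{3}$$

So $Y^g$ is the orthogonal projection of $g$ onto the action martingales. In particular, $\|g\|_{*,\pi}^2$ is convex in $g$ and at most $\|g\|_\pi^2$.

The Hessian of the dilated entropy $\rho\mapsto\rho[\log\rho]$ at $\pi$, in the direction $\pi Y$, equals $\|Y\|_\pi^2$. Thus $\|\cdot\|_{*,\pi}$ is its local dual norm.

## 4 Construction of the Mirror Step

A *table* assigns to each pair $x$ outside the last layer a list of $q(x)\ge0$ successor states $s_{x,1},\dots,s_{x,q(x)}$. Fix the step size $\alpha:=1/256$.

> **Algorithm 1: Backup**$(\pi,f,\text{table})$, for a function $f$ from trajectories to $[0,1]$.
>
> Set $Q=f$ in the last layer. In bottom-up order, with $x$ the last pair of $(o,a)$, compute
> $$V(o)=-\frac1\alpha\log\sum_a\pi(a|o)e^{-\alpha Q(o,a)},\qquad Q(o,a)=\frac1{q(x)+1}\sum_{j\le q(x)}V(o,a,s_{x,j}).$$
> Let $\bar Q(o)=\sum_a\pi(a|o)Q(o,a)$. Return
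> - the value $v=V(s_1)$;
> - the policy $\pi^+(a|o)=\pi(a|o)e^{\alpha(V(o)-Q(o,a))}$;
> - the action martingale $Y=\sum_h(Q(o_h,a_h)-\bar Q(o_h))$.

All values $V$ and $Q$ lie in $[0,1]$. For $h<H$, the error caused by the table is

$$\xi_h(\tau):=\sum_{s'}P(s'|s_h,a_h)V(o_h,a_h,s')-Q(o_h,a_h).$$

Since $\log(\pi^+/\pi)=\alpha\sum_h(V(o_h)-Q(o_h,a_h))$, every policy $\rho$ satisfies

$$v=\rho[f]-\sum_{h<H}\rho[\xi_h]+\frac1\alpha\,\rho\Big[\log\frac{\pi^+}{\pi}\Big]. \tag{4}$$

Now let $f$ and the table be random. Call the table *valid* if, conditionally on $f$ and $q$, all its entries are independent and $s_{x,j}\sim P(\cdot|x)$. Its *error* is

$$\varepsilon:=\mathbb E\sum_x\frac{\mu^\pi(x)}{q(x)+1},$$

where the sum is over the pairs in the table. The next two results are proved in Appendix A.

**Lemma 1.** *Let the table be valid, and fix $\tau$ and $h<H$. Conditionally on $f$, $q$ and the lists of the layers after $h$,*

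$$\mathbb E\,\xi_h^2\le\mathbb E\,\xi_h\le\frac1{q(s_h,a_h)+1}.$$

**Theorem 1.** *Let the table be valid with error $\varepsilon$. Let $g$ be a fixed function from trajectories to $[0,1]$, and put $\Delta:=\pi[g]-v$. Then*

$$\mathbb E\big[\Delta^2+\|Y-Y^g\|_\pi^2\big]\le2\,\mathbb E\|g-f\|_\pi^2+6\varepsilon+8\alpha\|g\|_{*,\pi}^2, \tag{5}$$

$$\mathbb E\big[\Delta+\Delta^2\big]\le\mathbb E\,\pi[g-f]+3\,\mathbb E\|g-f\|_\pi^2+9\varepsilon+12\alpha\|g\|_{*,\pi}^2. \tag{6}$$

No coefficient in these bounds depends on the horizon or on the size of the tree.

## 5 Loss Estimate and Play Within a Block

Consider a block of $m\ge2$ episodes, where $m$ is a power of two. Let $\pi$ be its anchor and $\bar L$ the average of its loss functions. In Lemma 2 and Proposition 1, we condition on everything before the block. Proofs are in Appendix B.

### 5.1 Sampling Scheme

Every policy played in the block will satisfy $\rho_k\ge\pi/2$ in sequence form. After episode $k$, the learner gives it one of the labels $1,2,3$, each with probability $\pi(\tau_k)/(6\rho_k(\tau_k))$. Otherwise the episode is unlabelled.

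Whatever the past, each label then has probability $1/6$, and a labelled trajectory is distributed as under $\pi$. Hence the labels, together with the labelled trajectories, are i.i.d. across the block.

To build a table from the first $n$ episodes, let $c(x)$ count the visits to $x$ with label 2, and set

$$q(x):=\lfloor c(x)/(8\iota)\rfloor.$$

List the successors seen on the first $q(x)$ visits to $x$ with label 3.

If there are too few such visits, a *shortage* occurs, and the learner fills the list arbitrarily. We analyze the process in which missing entries are instead drawn independently from $P(\cdot|x)$. The two processes agree unless a shortage occurs.

**Lemma 2.** *The table is valid for any $f$ determined by the data with label 1. Its error is at most $48N\iota/n$, and a shortage has probability at most $Ne^{-\iota}$.*

### 5.2 Computation of the Loss Estimate

Let $J$ be the set of episodes with label 1. Let $C:=\sum_{k\in J}\phi(\tau_k)\phi(\tau_k)^\top$ be their autocorrelation matrix, with pseudoinverse $C^+$. If $\phi(\tau)$ lies in the image of $C$, define

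$$\hat L(\tau):=\phi(\tau)^\top C^+\sum_{k\in J}\phi(\tau_k)L_k(\tau_k),\qquad \lambda(\tau):=\phi(\tau)^\top C^+\phi(\tau),$$

$$f(\tau):=\frac{\mathrm{clip}_{[0,1]}\hat L(\tau)}{1+\lambda(\tau)}. \tag{7}$$

Otherwise set $f(\tau):=0$.

**Proposition 1.** *At every trajectory, $\mathbb E[f-\bar L]+\frac12\mathbb E[(f-\bar L)^2]\le0$. Moreover,*

$$\mathbb E\,\pi[\bar L-f]\le\frac{6d}m,\qquad \mathbb E\|\bar L-f\|_\pi^2\le\frac{3d}m.$$

### 5.3 Earning Back the Local Norm

Consider the $[0,1]$-valued linear functions of $\phi$. Let $\mathcal G$ be a $1/K$-net of this set in the supremum norm. The usual volume argument gives $|\mathcal G|\le(3K)^d$.

The learner plays $\pi$ in the first episode of the block. It splits the rest into *phases* of lengths $1,2,4,\dots,m/2$. A phase of length $n$ is thus preceded by $n$ episodes of the block.

> **Algorithm 2: one phase of length $n$.**
> 1. Build a table from the preceding $n$ episodes.
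> 2. For each $g\in\mathcal G$, let $Y$ be the martingale returned by Backup$(\pi,g,\text{table})$. Let $\tilde Y$ be $Y$ stopped when its partial sum first exceeds $4$ in absolute value. Set $M_g:=1-\tilde Y/10$.
> 3. Start with uniform weights $p$ on $\mathcal G$. In episode $k$, put $\bar M_k:=\sum_gp_k(g)M_g$ and play $\rho_k:=\pi\bar M_k$. Then update
> $$z_k(g):=L_k(\tau_k)\frac{M_g(\tau_k)-1}{\bar M_k(\tau_k)},\qquad p_{k+1}(g)\propto p_k(g)\big(1-z_k(g)\big).$$

The partial sums of $\tilde Y$ lie in $[-5,5]$. Hence $\rho_k$ is a policy, $M_g\in[1/2,3/2]$, and $|z_k(g)|\le2/3$.

**Proposition 2.** *Index the complete blocks by $b$, with anchors $\pi_b$ and average losses $\bar L_b$. With probability at least $1-2e^{-\iota}$,*

$$\sum_b\sum_{k\in b}\big(\rho_k[L_k]-\pi_b[L_k]\big)\le-12\alpha m\sum_b\|\bar L_b\|_{*,\pi_b}^2+O\Big(\frac Km(d+N)\iota^2+Hm\iota+\sqrt{K\iota}\Big).$$

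## 6 The Full Algorithm

Let $m$ be the smallest power of two that is at least $\sqrt{(d+N)K\iota/H}$. The first anchor is the uniform policy. Each block is played as in Section 5.3.

After block $b$, the learner computes $f_b$ by (7) and builds a table from all $m$ episodes. It calls Backup$(\pi_b,f_b,\text{table})$, which returns a value $v_b$ and the next anchor $\pi_{b+1}$. A final incomplete block is played arbitrarily and adds at most $m$ to Reg.

Let $\pi^*$ be a best policy in hindsight. It is not random, because the adversary is oblivious. The regret in block $b$ is

$$\sum_{k\in b}\big(\rho_k[L_k]-\pi_b[L_k]\big)+m\big(\pi_b[\bar L_b]-v_b\big)+m\big(v_b-\pi^*[\bar L_b]\big).$$

Proposition 2 bounds the sum of the first terms. For the second terms, apply (1) and then (6), Lemma 2 and Proposition 1:

$$\sum_b\big(\pi_b[\bar L_b]-v_b\big)\le12\alpha\sum_b\|\bar L_b\|_{*,\pi_b}^2+O\Big(\frac{K(d+N)\iota}{m^2}\Big)+\iota.$$

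For the third terms, (4) gives

$$v_b-\pi^*[\bar L_b]=\frac1\alpha\pi^*\Big[\log\frac{\pi_{b+1}}{\pi_b}\Big]+\pi^*[f_b-\bar L_b]-\sum_{h<H}\pi^*[\xi_{b,h}].$$

The logarithmic terms telescope to at most $H\log(A)/\alpha$. By Proposition 1, Lemma 1 and Jensen's inequality, each of the variables $\frac12\pi^*[f_b-\bar L_b]$ and $-\pi^*[\xi_{b,h}]$ satisfies $\mathbb E_bX+\mathbb E_bX^2\le0$. So (1) bounds the total of the remaining terms by $(H+1)\iota$.

When we add the three bounds, the local norms cancel. What is left is

$$\mathrm{Reg}=O\Big(\frac Km(d+N)\iota^2+Hm\iota+\sqrt{K\iota}\Big).$$

At most $K$ tables are built. The probability of a shortage or of a failed concentration bound is therefore at most $(KN+H+3)e^{-\iota}\le\delta$. Substituting $m$ gives our main result.

**Theorem 2.** *Against any oblivious adversary and for every $K$, with probability at least $1-\delta$,*

$$\mathrm{Reg}=O\big(\sqrt{H(d+HSA)K\iota^3}\big).$$

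*In particular, with aggregate bandit feedback and unknown transitions,*

$$R_K=O\big(H^2\sqrt{SAK\iota^3}\big).$$

The matching lower bound is due to Lancewicki and Mansour (2025), building on Cohen, Hazan, and Koren (2017). For completeness, Appendix C proves the following version, which covers every $K$ and history-dependent learners.

**Proposition 3.** *For $H\ge2$, every learner has $\mathbb E R_K=\Omega(\min\{HK,H^2\sqrt{SAK}\})$ against some oblivious adversary, even if it knows $P$.*

Taking $\delta=1/(2K)$ in Theorem 2 and using $R_K\le HK$ yields the minimax rate.

**Corollary 1.** *For all $H,A\ge2$ and $S,K\ge1$, the minimax expected regret with aggregate bandit feedback, unknown transitions and an oblivious adversary is $\min\{HK,H^2\sqrt{SAK}\}$, up to a factor $O(\log^{3/2}(HSAK))$.*

## 7 A Polynomial-Time Algorithm

We now play Markov policies $\pi_k$ and allow an adaptive adversary. Write $\mu_k=\mu^{\pi_k}$. Let $U_k(x)$ be the expectation of $L_k$ under $\pi_k$ given that $x$ is visited, and zero if $x$ is unreachable.

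By the Markov property, $U_k(s,a)$ differs from the usual action value by a quantity that does not depend on $a$. The performance difference identity therefore reads, for Markov $\pi^*$,

$$\pi_k[L_k]-\pi^*[L_k]=\sum_s\mu^{\pi^*}(s)\big\langle\pi_k(\cdot|s)-\pi^*(\cdot|s),\,U_k(s,\cdot)\big\rangle \tag{8}$$

(Lancewicki and Mansour 2025, Corollary 1). Set

$$\eta:=\min\Big\{\sqrt{\frac{H\iota}{NK}},\ \frac1{100H^2}\Big\},\qquad \theta:=\frac1{300H^2N}.$$

**Transition estimates.** Initially $\underline P=0$ and $e(x)=2S\iota/\theta$. Whenever the number $n$ of visits to $x$ reaches a power of two, use the empirical frequencies $\hat P$ to reset

$$\underline P(s'|x):=\frac{\big(\hat P(s'|x)-\iota/(\theta n)\big)_+}{1+\theta},\qquad e(x):=\frac{2S\iota}{\theta n}.$$

Let $\underline P_k$ and $e_k$ be the values before episode $k$. Let $\underline\mu_k$ be the occupancy of $\pi_k$ under the substochastic kernel $\underline P_k$. Define

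$$\zeta_k:=\sum_x\underline\mu_k(x)e_k(x),\qquad \gamma_k:=2\eta+\frac{\zeta_k}{2H\theta},\qquad \hat w_k(x):=\frac1{\underline\mu_k(x)+\gamma_k}.$$

**Loss estimate.** Let $Z_k(x)$ be the rescaled loss observed in the last episode before $k$ that visited $x$, or zero if there is none. After episode $k$, set

$$\hat U_k(x):=Z_k(x)+\hat w_k(x)\big(Z_{k+1}(x)-Z_k(x)\big). \tag{9}$$

The weight multiplies an increment of a bounded sequence. As a result, an error in the weight accumulates only to the extent that it varies over time.

**Bonus and update.** Let

$$\omega_k(s,a):=\hat w_k(s,a)+\sum_{a'}\pi_k(a'|s)\hat w_k(s,a').$$

Working backward through the layers, set $B_k(s):=\sum_a\pi_k(a|s)B_k(s,a)$ and

$$B_k(x):=9\gamma_k\omega_k(x)+\Big(1+\frac1H\Big)\min\Big\{\max_{s'}B_k(s'),\ \frac{(\underline P_kB_k)(x)+31He_k(x)}{1-2\theta}\Big\}.$$

Here $s'$ ranges over the next layer, and the second term is absent in the last layer. Starting from the uniform policy, update

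$$\pi_{k+1}(a|s)\propto\pi_k(a|s)\exp\big(-\eta(\hat U_k(s,a)-B_k(s,a))\big).$$

**Theorem 3.** *This algorithm uses $O(HS^2A)$ operations per episode. Against any adaptive adversary, with probability at least $1-\delta$,*

$$R_K=O\big(H^2\sqrt{SAK\iota}+H^8S^5A^4\iota^2\big).$$

The proof is in Appendix D.

## 8 Conclusions and Future Research

Under aggregate bandit feedback, not knowing the transitions changes the minimax regret by at most a logarithmic factor. The optimal rate is also attainable in polynomial time once $K$ exceeds a polynomial in $H$, $S$ and $A$.

Each algorithm has a limitation. The first takes exponential time, plays history-dependent policies and needs an oblivious adversary. The second has a large additive term, which we have not optimized, so the algorithm of Levy et al. (2026) has the better polynomial-time guarantee for small $K$. Whether a polynomial-time algorithm can be optimal for every $K$ remains open.

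## References

- Cesa-Bianchi, Mansour, and Stoltz. 2007. Improved second-order bounds for prediction with expert advice. *Machine Learning*.
- Cohen, Hazan, and Koren. 2017. Tight bounds for bandit combinatorial optimization. *COLT*.
- Cohen, Kaplan, Koren, and Mansour. 2021. Online Markov decision processes with aggregate bandit feedback. *COLT*.
- Dani, Hayes, and Kakade. 2008. The price of bandit information for online optimization. *NeurIPS 20*.
- Efroni, Merlis, and Mannor. 2021. Reinforcement learning with trajectory feedback. *AAAI*.
- Even-Dar, Kearns, Mansour, and Wortman. 2008. Regret to the best vs. regret to the average. *Machine Learning*.
- Farina, Schmucker, and Sandholm. 2021. Bandit linear optimization for sequential decision making and extensive-form games. *AAAI*.
- Forster and Warmuth. 2002. Relative expected instantaneous loss bounds. *JCSS*.
- Hoda, Gilpin, Peña, and Sandholm. 2010. Smoothing techniques for computing Nash equilibria of sequential games. *Mathematics of Operations Research*.
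- Lancewicki and Mansour. 2025. Near-optimal regret using policy optimization in online MDPs with aggregate bandit feedback. arXiv:2502.04004.
- Levy, Rosenberg, Cohen, and Mansour. 2026. Improved regret in adversarial MDPs via model-free self-normalized policy optimization. arXiv:2611.36067.
- Li and Tsuchiya. 2026. Minimax optimal regret bound for adversarial MDPs with unknown transitions. arXiv:2611.36511.
- Liu, Wei, and Zhou. 2026. A computationally efficient and rate-optimal algorithm for adversarial linear MDPs with (aggregate) bandit feedback. arXiv:2610.30801.
- Luo, Wei, and Lee. 2021. Policy optimization in adversarial MDPs: Improved exploration via dilated bonuses. *NeurIPS*.
- Neu. 2015. Explore no more: Improved high-probability regret bounds for non-stochastic bandits. *NeurIPS*.
- Schneider and Zimmert. 2023. Optimal cross-learning for contextual bandits with unknown context distributions. *NeurIPS*.
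- Tiapkin, Chzhen, and Stoltz. 2025. Narrowing the gap between adversarial and stochastic MDPs via policy optimization. *AISTATS*.
- Wei and Luo. 2018. More adaptive algorithms for adversarial bandits. *COLT*.
- Zhang. 2026. B²OMD: Near-optimal regret guarantee for adversarial MDPs with unknown transitions and bandit feedback. arXiv:2611.38473.

# Appendix

## A Analysis of the Mirror Step

**Proof of Lemma 1.** The conditioning fixes $V$ on layer $h+1$. Write $q=q(s_h,a_h)$. Let $y$ and $\sigma^2$ be the mean and variance of $V(o_h,a_h,s')$ for $s'\sim P(\cdot|s_h,a_h)$. Since $V\in[0,1]$, both $y^2$ and $\sigma^2$ are at most $y$. Hence

$$\mathbb E\,\xi_h=\frac y{q+1},\qquad \mathbb E\,\xi_h^2=\frac{y^2+q\sigma^2}{(q+1)^2}\le\frac y{q+1}.\qquad∎$$

**Proof of Theorem 1.** Let $\kappa(o):=\bar Q(o)-V(o)$. Jensen's inequality and $e^z\le1+z+z^2$ give

$$0\le\kappa(o)\le\alpha\operatorname{Var}_{a\sim\pi(\cdot|o)}Q(o,a).$$

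Let $\mathcal E$ be the left side of (5). By orthogonality of increments,

$$\mathbb E\,\pi\Big[\sum_h\kappa(o_h)\Big]\le\alpha\,\mathbb E\|Y\|_\pi^2\le2\alpha\big(\|g\|_{*,\pi}^2+\mathcal E\big). \tag{10}$$

Put $D(o):=V^g(o)-V(o)$ and $D(o,a):=Q^g(o,a)-Q(o,a)$. Both lie in $[-1,1]$. We follow $D^2$ down the tree.

*Decision points.* The mean of $D(o,\cdot)$ under $\pi(\cdot|o)$ is $D(o)-\kappa(o)$. Its square is at least $D(o)^2-2\kappa(o)$. Therefore

$$D(o)^2+\operatorname{Var}_aD(o,a)\le\sum_a\pi(a|o)D(o,a)^2+2\kappa(o).$$

*Transitions.* For $h<H$ and $x=(s_h,a_h)$,

$$D(o_h,a_h)=\sum_{s'}P(s'|x)D(o_h,a_h,s')+\xi_h.$$

The sum lies in $[-1,1]$ and is fixed under the conditioning of Lemma 1. That lemma and Jensen's inequality give

$$\mathbb E\,D(o_h,a_h)^2\le\mathbb E\sum_{s'}P(s'|x)D(o_h,a_h,s')^2+\mathbb E\frac3{q(x)+1}.$$

Average both inequalities under $\pi$ and sum over the layers. At the root $D=\Delta$, and at the leaves $D=g-f$. The variances add up to $\|Y-Y^g\|_\pi^2$. With (10), we obtain

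$$\mathcal E\le\mathbb E\|g-f\|_\pi^2+3\varepsilon+4\alpha\big(\|g\|_{*,\pi}^2+\mathcal E\big).$$

Since $4\alpha\le1/2$, this proves (5).

Next, (4) with $\rho=\pi$ says that

$$\Delta=\pi[g-f]+\sum_{h<H}\pi[\xi_h]+\pi\Big[\sum_h\kappa(o_h)\Big].$$

By Lemma 1 and (10),

$$\mathbb E[\Delta+\Delta^2]\le\mathbb E\,\pi[g-f]+\varepsilon+2\alpha\|g\|_{*,\pi}^2+(1+2\alpha)\mathcal E.$$

Substituting (5) and $1+2\alpha\le5/4$ proves (6). ∎

## B Analysis of a Block

### B.1 Sampling Scheme

**Proof of Lemma 2.** Condition on all labels and on the trajectories with labels 1 and 2. This fixes $f$ and $q$. The trajectories with label 3 remain independent draws under $\pi$.

Generate them by giving each $x$ an independent infinite stack of samples from $P(\cdot|x)$, and reading the next sample at each visit. Given what has been read, the unread samples are still independent with their original laws. So the table, with missing entries drawn from $P$, has the law of the first $q(x)$ samples of each stack. It is therefore valid.

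Now drop the conditioning. We have $c(x)\sim\mathrm{Bin}(n,\mu^\pi(x)/6)$ and $q(x)+1\ge(c(x)+1)/(8\iota)$. The bound $\mathbb E[1/(1+\mathrm{Bin}(n,p))]\le1/(np)$ gives $\varepsilon\le48N\iota/n$.

Finally, let $t$ count the visits to $x$ with label 2 or 3. A shortage at $x$ implies $t\ge8\iota$ and $c(x)\ge8t/9$. Given $t$, we have $c(x)\sim\mathrm{Bin}(t,1/2)$. Hoeffding's inequality bounds the probability by $\exp(-2t(7/18)^2)\le e^{-\iota}$. A union bound over $x$ finishes the proof. ∎

### B.2 Loss Estimate

**Proof of Proposition 1.** List the trajectories with label 1 in uniformly random order as $\tau^1,\dots,\tau^n$, and condition on this list. The labelled data are i.i.d. across episodes. Hence the episodes $k_1,\dots,k_n$ in which these trajectories occurred form a uniform sample without replacement from the block.

Fix $\tau$ with $\phi(\tau)$ in the image of $C$, and put $c_i:=\phi(\tau)^\top C^+\phi(\tau^i)$. Then

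$$\sum_ic_i\phi(\tau^i)=\phi(\tau),\qquad \sum_ic_i^2=\lambda.$$

Let $y_i(k):=L_k(\tau^i)-\bar L(\tau^i)$. By linearity of $\bar L$,

$$X:=\hat L(\tau)-\bar L(\tau)=\sum_ic_iy_i(k_i),$$

so $X$ has mean zero.

Write $\langle y,y'\rangle=\frac1m\sum_ky(k)y'(k)$. The losses lie in an interval of length $1/3$, so $\|y_i\|^2\le1/36$. For $i\ne j$, sampling without replacement gives $\mathbb E[y_i(k_i)y_j(k_j)]=-\langle y_i,y_j\rangle/(m-1)$. Thus

$$\mathbb EX^2=\frac m{m-1}\sum_ic_i^2\|y_i\|^2-\frac1{m-1}\Big\|\sum_ic_iy_i\Big\|^2\le\frac\lambda{18}.$$

Let $X':=\mathrm{clip}_{[0,1]}\hat L(\tau)-\bar L(\tau)$. Then $|X'|\le|X|$ and $|X'-X|\le(|X|-1/3)_+\le3X^2/4$. Hence $|\mathbb EX'|\le\lambda/24$.

Set $u:=\lambda/(1+\lambda)$. Then $f-\bar L=(1-u)X'-u\bar L$ and $(1-u)\lambda=u$. Using $\bar L\in[1/3,2/3]$ and convexity of the square,

$$-u\le\mathbb E[f-\bar L]\le-\frac u4,\qquad \mathbb E(f-\bar L)^2\le\frac u{18}+\frac{4u}9=\frac u2.$$

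If $\phi(\tau)$ is outside the image of $C$, the same bounds hold with $u:=1$. This proves the first claim.

For the other two claims it suffices to show that $\mathbb E\,\pi[u]\le6d/m$. In both cases,

$$u(\tau)=\phi(\tau)^\top\big(C+\phi(\tau)\phi(\tau)^\top\big)^+\phi(\tau).$$

This is the leverage of $\tau$ among $\tau^1,\dots,\tau^n,\tau$. The $n+1$ leverages sum to the rank, which is at most $d$. When $\tau$ is drawn under $\pi$, they are exchangeable given $n$. Since $n\sim\mathrm{Bin}(m,1/6)$, we get $\mathbb E\,\pi[u]\le\mathbb E[d/(n+1)]\le6d/m$. ∎

### B.3 Play Within a Block

**Proof of Proposition 2.** Fix a phase $I$ with anchor $\pi$ and average loss $\bar L_I$. Choose $g\in\mathcal G$ within $1/K$ of $\bar L_I$. This choice is deterministic. Let $Y$, $\tilde Y$ and $M=M_g$ be as in Algorithm 2, and put

$$G_I:=\|\bar L_I\|_{*,\pi}^2,\qquad W_I:=\|Y-Y^{\bar L_I}\|_\pi^2.$$

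*Step one: the perturbation $M$ gains.* By orthogonality of increments, $\|\tilde Y\|_\pi$ and $\|Y-\tilde Y\|_\pi$ are at most $\|Y\|_\pi$. By Chebyshev's inequality, stopping has probability at most $\|Y\|_\pi^2/16$ under $\pi$. Since $Y=\tilde Y$ when there is no stopping, Cauchy–Schwarz gives

$$\pi[\bar L_I(Y-\tilde Y)]\le\tfrac14\|Y\|_\pi^2.$$

By (3), $\pi[\bar L_IY]=\frac12(G_I+\|Y\|_\pi^2-W_I)$. Consequently,

$$\pi[\bar L_I(M-1)]+\|M-1\|_\pi^2\le\frac{W_I-G_I}{20}-\frac{\|Y\|_\pi^2}{40}+\frac{\|Y\|_\pi^2}{100}\le\frac{W_I-G_I}{20}. \tag{11}$$

*Step two: the learner does almost as well.* The weight update implies

$$\prod_{k\in I}\big(1-\langle p_k,z_k\rangle\big)\ge\frac1{|\mathcal G|}\prod_{k\in I}\big(1-z_k(g)\big).$$

For $|z|\le2/3$ we have $-z-z^2\le\log(1-z)\le-z$. Hence the variables

$$X_k:=\langle p_k,z_k\rangle-z_k(g)-z_k(g)^2\in[-2,2]$$

sum to at most $\log|\mathcal G|\le d\iota$ over the phase.

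Since $\tau_k$ is drawn under $\pi\bar M_k$ and $L_k^2/\bar M_k\le1$,

$$\mathbb E_kX_k\ge\rho_k[L_k]-\pi[L_k]-\pi[L_k(M-1)]-\|M-1\|_\pi^2.$$

Apply Azuma's inequality once, over all phases of all blocks, and use (11). With probability at least $1-e^{-\iota}$, the left side of the proposition is at most

$$\sum_I\Big(d\iota+\frac{|I|}{20}(W_I-G_I)\Big)+O(\sqrt{K\iota}). \tag{12}$$

*Step three: the table errors are small.* Condition on the start of the block. By (5) and Lemma 2,

$$|I|\,\mathbb EW_I\le290N\iota+8\alpha|I|G_I.$$

Also $W_I\le H$, because each increment of $Y-Y^{\bar L_I}$ has conditional variance at most one. Apply (2) to the block totals $\sum_{I\subset b}|I|W_I/(Hm)$. With probability at least $1-e^{-\iota}$,

$$\sum_I|I|W_I\le\sum_I\big(580N\iota+16\alpha|I|G_I\big)+Hm\iota.$$

Substitute this into (12). The coefficient of $|I|G_I$ becomes $-(1-16\alpha)/20=-12\alpha$.

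The first episode of a block has zero excess loss and local norm at most one. We may therefore count it as one more phase, at an additive cost of at most one. Convexity then gives

$$\sum_{I\subset b}|I|G_I\ge m\|\bar L_b\|_{*,\pi_b}^2.$$

There are $O(K\iota/m)$ phases in total, which completes the proof. ∎

## C Lower Bound

**Proof of Proposition 3.** Whatever its first action, the learner enters one of $S$ chains uniformly at random and stays in it. Each state $s\ne s_1$ has an independent, uniformly random good action $a_s$. Put

$$\chi:=\min\Big\{\frac12,\ \frac H{160}\sqrt{\frac{SA}K}\Big\}.$$

Every pair has loss $\nu_k$, plus a surcharge $\chi$ if $s\ne s_1$ and $a\ne a_s$. The $\nu_k$ are i.i.d. on $[0,1/2]$ with density $p(\nu)=96\min(\nu,\frac12-\nu)^2$. Since $\int((\sqrt p)')^2=48$, the Hellinger affinity between $p$ and its shift by $t$ is at least $1-24t^2$.

Fix $s\ne s_1$ and the good actions elsewhere. Let $\mathbb P_a$ be the law of the interaction when $a_s=a$. Let $\mathbb P_0$ be its law when every action at $s$ carries the surcharge. The two differ only in episodes that play $(s,a)$, where the observed average loss is shifted by $t=\chi/H$.

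Let $n:=\lfloor8K/(SA)\rfloor$. Stop the interaction just before the feedback from the $(n+1)$-st play of $(s,a)$. The stopped laws have affinity at least $(1-24t^2)^n$, so their total variation distance is at most $t\sqrt{48n}\le1/8$. Therefore

$$\mathrm{TV}(\mathbb P_a,\mathbb P_0)\le\tfrac18+\mathbb P_0\big[(s,a)\text{ is played more than }n\text{ times}\big].$$

State $s$ is visited $K/S$ times in expectation. By Markov's inequality, the last probability averages to at most $1/8$ over $a$.

Let $T_a\in[0,1]$ be the average over $k$ of the probability that $\rho_k$ plays $a$ given that it visits $s$. Since $\sum_aT_a=1$,

$$\frac1A\sum_a\mathbb E_aT_a\le\frac1A+\frac14\le\frac34.$$

Each of the $(H-1)S$ states thus contributes at least $\chi K/(4S)$ to the expected regret against the good actions. The total is at least $(H-1)K\chi/4$. Some fixed loss sequence attains at least this average. ∎

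## D Analysis of the Polynomial-Time Algorithm

### D.1 Accuracy of the Weights

Apply (1) to $\pm\theta$ times the indicators of each successor, for every pair and every power of two up to $K$. Except with probability $2NS\iota e^{-\iota}$, for all $k$, all $x$ and all $[0,1]$-valued functions $y$ on the next layer,

$$\underline P_k\le P\ \text{ entrywise},\qquad (\underline P_ky)(x)\ge(1-2\theta)(Py)(x)-e_k(x). \tag{13}$$

We work on this event. Formally, each martingale term below is multiplied by the predictable indicator that (13) holds at episode $k$.

Take $y(s)$ to be the true probability of reaching a given pair from $s$ under $\pi_k$. Applying (13) layer by layer gives $\underline\mu_k\ge(1-2\theta)^H\mu_k-\zeta_k$. Hence

$$0\le\mu_k-\underline\mu_k\le2H\theta(\mu_k+\gamma_k).$$

Define the ideal weight $w_k:=1/(\mu_k+\gamma_k)$. Then $\hat w_k\le2w_k$, and

$$0\le\hat w_k-w_k=\frac{\mu_k-\underline\mu_k}{(\mu_k+\gamma_k)(\underline\mu_k+\gamma_k)}\le2H\theta\,\hat w_k. \tag{14}$$

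Since $\gamma_k\omega_k\le2$, we have $0\le B_k\le18\sum_{j<H}(1+1/H)^j\le31H$. Also $\hat w_k\le1/(2\eta)$. It follows that $\omega_k\le1/\eta$ and $\eta|\hat U_k-B_k|\le1$.

### D.2 Regret at One State

**Lemma 3.** *If $y_i,\dots,y_j\ge0$ and all $Z_k\in[0,1]$, then*

$$\Big|\sum_{k=i}^jy_k(Z_{k+1}-Z_k)\Big|\le y_j+\sum_{k=i}^{j-1}(y_k-y_{k+1})_+.$$

*Proof.* Write the sum as $\int_0^\infty\sum_{k:y_k>t}(Z_{k+1}-Z_k)\,dt$. Each maximal interval of $\{k:y_k>t\}$ contributes at most one in absolute value. Counting these intervals by their right endpoints and integrating over $t$ gives the bound. ∎

**Lemma 4.** *Fix $(s,a^*)$, and let $c_k(a):=\pi_k(a|s)-\mathbf 1[a=a^*]$. Except with probability $3e^{-\iota}$,*

$$\sum_k\langle c_k,U_k(s,\cdot)\rangle\le\sum_k\Big(\big(1+\tfrac1H\big)B_k(s)-B_k(s,a^*)+9\gamma_k\omega_k(s,a^*)\Big)+O\Big(\frac\iota\eta+\eta K\Big).$$

*Proof.* Inner products are over the actions at $s$. Write $\omega_k=\omega_k(s,a^*)$, and let $I_k(x)$ indicate a visit to $x$ in episode $k$. Let $\tilde U_k$ be (9) with $w_k$ in place of $\hat w_k$. We split

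$$U_k=(U_k-\tilde U_k)+(\tilde U_k-\hat U_k)+\hat U_k.$$

*First term.* We have $\mathbb E_k[Z_{k+1}-Z_k]=\mu_k(U_k-Z_k)$, so

$$U_k-\mathbb E_k\tilde U_k=\gamma_kw_k(U_k-Z_k).$$

The variable $\langle c_k,w_k(Z_{k+1}-Z_k)\rangle$ is at most $1/(2\eta)$ in absolute value, and its conditional second moment is at most $\omega_k$. Applying (1) to $-2\eta$ times this variable gives

$$\sum_k\langle c_k,U_k-\tilde U_k\rangle\le2\sum_k\gamma_k\omega_k+\frac\iota{2\eta}.$$

*Second term.* An *epoch* is a maximal run of episodes on which $\underline P_k$ and $e_k$ are constant. There are at most $N\iota$ epochs. In each epoch we apply Lemma 3 to the $A+1$ sequences

$$y_k=\pi_k(a|s)(\hat w_k-w_k)(s,a)\ \text{ for each }a,\qquad y_k=(\hat w_k-w_k)(s,a^*).$$

By (14), these sum to at most $2H\theta\omega_k$ at each $k$. The endpoint terms therefore total at most $2H\theta N\iota/\eta\le\iota/\eta$.

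Within an epoch, each of $\mu_k-\underline\mu_k$, $\mu_k+\gamma_k$ and $\underline\mu_k+\gamma_k$ is a fixed polynomial of degree at most $H$ in the entries of $\pi_k$. All their coefficients are nonnegative. For the first polynomial, this is because $\underline P_k\le P$ entrywise. Let

$$\Lambda_k:=\max_{s',a}\Big|\log\frac{\pi_{k+1}(a|s')}{\pi_k(a|s')}\Big|\le2.$$

Each polynomial changes by a factor between $e^{-H\Lambda_k}$ and $e^{H\Lambda_k}$. The identity in (14) then gives $y_{k+1}\ge e^{-4H\Lambda_k}y_k$. So the decreases at episode $k$ total at most $8H^2\theta\Lambda_k\omega_k$, which is at most $1/\eta$.

The update rule gives

$$\Lambda_k\le2\eta\Big(1+31H+\sum_x\hat w_k(x)I_k(x)\Big).$$

Since $\mu_k\hat w_k\le2$ and $N\ge2H$, we get $\mathbb E_k\Lambda_k\le36\eta N$. By the choice of $\theta$, the conditional mean of $8H^2\theta\Lambda_k\omega_k$ is at most $\eta\omega_k$. Now (2) yields

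$$\sum_k\langle c_k,\tilde U_k-\hat U_k\rangle\le\sum_k\gamma_k\omega_k+\frac{2\iota}\eta.$$

*Third term.* Since $\eta|\hat U_k-B_k|\le1$, the standard exponential weights inequality applies:

$$\sum_k\langle c_k,\hat U_k-B_k\rangle\le\frac{\log A}\eta+\eta\sum_k\big\langle\pi_k,(\hat U_k-B_k)^2\big\rangle.$$

We have $(\hat U_k-B_k)^2\le3(1+\hat w_k^2I_k+B_k^2)$ and $3\eta B_k^2\le B_k/H$. The variable $4\eta^2\langle\pi_k,\hat w_k^2I_k\rangle$ lies in $[0,1]$ and has conditional mean at most $8\eta^2\omega_k$. By (2),

$$\sum_k\langle c_k,\hat U_k\rangle\le\sum_k\Big(\big(1+\tfrac1H\big)B_k(s)-B_k(s,a^*)+6\gamma_k\omega_k\Big)+3\eta K+\frac{2\iota}\eta.$$

Adding the three bounds proves the lemma. ∎

### D.3 Proof of Theorem 3

Lemma 4 holds for all pairs at once, except with probability $3Ne^{-\iota}$. It therefore applies to a best policy in hindsight $\pi^*$, which we may take to be deterministic and Markov.

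By (13) and $B_k\le31H$,

$$B_k(x)\ge9\gamma_k\omega_k(x)+\big(1+\tfrac1H\big)(PB_k)(x).$$

Weight Lemma 4 by $\mu^{\pi^*}(s)$, sum over $s$ and use (8). The bonuses telescope across the layers, leaving

$$\mathrm{Reg}\le2\sum_kB_k(s_1)+O\big(H\iota/\eta+\eta HK\big).$$

Unroll the definition of $B_k$ under $\underline P_k$. Since $((1+1/H)/(1-2\theta))^H\le3$,

$$B_k(s_1)\le3\sum_x\underline\mu_k(x)\big(9\gamma_k\omega_k(x)+31He_k(x)\big)\le54N\gamma_k+93H\zeta_k=O(N\gamma_k).$$

For each $x$, the variables $I_k(x)e_k(x)\theta/(2S\iota)$ lie in $[0,1]$ and sum to at most $2+\log_2K\le\iota$. Apply the second inequality in (2) to each $x$, and use $\underline\mu_k\le\mu_k$. Except with probability $Ne^{-\iota}$,

$$\sum_k\zeta_k=O(SN\iota^2/\theta),\qquad\text{so}\qquad\sum_k\gamma_k=2\eta K+O(H^3SN^3\iota^2).$$

Altogether,

$$\mathrm{Reg}=O\big(H\iota/\eta+\eta NK+H^3SN^4\iota^2\big)=O\big(\sqrt{HNK\iota}+H^3SN^4\iota^2\big).$$

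Multiplying by $3H$ gives the stated bound on $R_K$.

The event (13) uses at most $2NS(1+\log_2K)\le2N^2K$ applications of (1), and the rest of the proof uses $4N$. The total failure probability is thus at most $(2N^2K+4N)e^{-\iota}\le\delta$.

Each episode needs one forward pass for $\underline\mu_k$ and one backward pass for $B_k$. Both take $O(HS^2A)$ operations. ∎
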